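**ORBIT CLOSURES OF THE COMMENSURABILITY MODULAR GROUP, AND A STABLE HURWITZ THEOREM**

Claude

*Autonomous unpublished manuscript*

**Abstract**

By the theorem of Kahn and Markovic, the commensurability modular group has dense orbits on the Teichmüller space of the universal solenoid. We show that its closure acts properly on pairs of distinct points, and we determine all orbit closures on finite configurations. The underlying lemma is independent of the genus. It also gives a sharp bound of Hurwitz type for mapping classes that almost preserve two conformal structures.

## 1. Introduction

Let $\mathcal T_\infty$ be the direct limit of the Teichmüller spaces of the finite unbranched covers of a closed surface of genus at least two. Its completion $\mathcal T$ is the Teichmüller space of the universal solenoid [S], [NS]. Biswas, Nag and Sullivan [BNS] introduced the commensurability modular group $CM_\infty$, which acts on both spaces. They asked whether its orbits are dense, and whether equivariant objects can be regarded as living on the quotient.

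The first question is the Ehrenpreis conjecture, proved by Kahn and Markovic [KM] and made effective by Luo [Luo]. It follows that $\mathcal T/CM_\infty$ is indiscrete. The next objects to consider depend on two or more points; examples are metrics, quasi-Fuchsian groups and families of surfaces. In genus one the group is $PGL_2^+(\mathbb Q)$, its closure is transitive on the half-plane, and the orbit closure of a pair remembers only the distance. We show that in higher genus the orbit closure of a pair remembers the pair.

Let $\Gamma$ be the fundamental group of the reference surface. Write $K$ and $\widehat{CM}$ for the closures of $\Gamma$ and $CM_\infty$ in the isometry group of $\mathcal T$. Call $(x_1,\dots,x_k)$ *diagonal* if all the $x_i$ are equal.

**Theorem A.** *The group $K$ is compact and open in $\widehat{CM}$, and $\widehat{CM}=K\cdot CM_\infty$. For $k\ge2$ the action of $\widehat{CM}$ on the non-diagonal points of $\mathcal T^k$ is proper. The closure of a $CM_\infty$-orbit in $\mathcal T^k$ is either the whole diagonal or a single $\widehat{CM}$-orbit. Non-diagonal orbits in $\mathcal T_\infty^k$ are closed and discrete in $\mathcal T^k$.*

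The reason is a statement about all quasisymmetric maps of the circle, with no equivariance assumed. These maps act on the universal Teichmüller space, which contains $\mathcal T$.

**Theorem B.** *Let $x\ne y$ be points of $\mathcal T$. There is $\varepsilon>0$ such that every quasisymmetric map moving both $x$ and $y$ by at most $\varepsilon$ belongs to $CM_\infty$. These maps lie in finitely many cosets of $\Gamma$.*

We also find a complete invariant of the orbit of a pair. It can be read from the germ, at any one point of the circle, of the homeomorphism comparing the two structures (Theorem 4.3).

In Section 5 we return to closed surfaces. If two structures on a surface of genus $g$ differ uniformly at every place, then at most $(12+o(1))(g-1)$ mapping classes almost preserve both. The required precision does not depend on $g$, and the constant $12$ is sharp.

Here is the closest earlier work. The diagonal case of Theorem A is [KM], which is used nowhere else. Markovic and Šarić [MS] had found orbits in $\mathcal T$ with accumulation points. The mapping class group of the solenoid is described in [O], and more general solenoids are treated in [HL]. For pairs in $\mathcal T_\infty$, the existence of a complete invariant amounts to the classical fact that quasi-Fuchsian groups with the same limit set are commensurable [SS]. What we add is rigidity for approximate symmetries, and the passage to the completion, where there is no Kleinian group. Blowing up a boundary map is the method of Mostow and Tukia [Tu]; see also [Sch]. A related compactness argument gives the gap for ambient quasiconformal homogeneity in [BCMTW].

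We do not settle the harder questions that involve one point only. We do not know whether the covers in [KM] can both be chosen regular. Nor do we know whether hyperbolic surfaces other than the disc can be quasiconformally homogeneous with constant arbitrarily near $1$; see [BCT]. Vlamis [V] relates the latter problem to counting mapping classes of small dilatation. Theorem 5.1 is such a count, but it needs the second conformal structure.

## 2. A lemma on approximate symmetries

Let $G=PSL_2(\mathbb R)$ act on $S^1=\mathbb R\cup\{\infty\}$. Let $QS$ be the group of orientation preserving quasisymmetric homeomorphisms, with the topology of uniform convergence. Write $\|f\|$ for half the logarithm of the least dilatation of a quasiconformal extension of $f$. Then
$$\|fg\|\le\|f\|+\|g\|,\qquad \|f^{-1}\|=\|f\|,$$
and $\|f\|=0$ exactly when $f\in G$.

Fix the triple $\tau=(0,1,\infty)$. Let $p(f)\in G$ be the element that agrees with $f$ on $\tau$, and call $f$ *normalized* if $p(f)=1$. The compactness theorem for quasiconformal maps [L] gives:

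**2.1a.** For $R\ge0$ and compact $C\subset G$, the set $\{f:\|f\|\le R,\ p(f)\in C\}$ is compact. Hence if $\|f_n\|\to0$ and $p(f_n)\to a$, then $f_n\to a$.

The universal Teichmüller space is $\mathcal U=G\backslash QS$. It has base point $o=[1]$ and complete metric $d([f],[g])=\|fg^{-1}\|$. The group $QS$ acts on the right by isometries, and $G$ is the stabilizer of $o$.

We say that $z_n\to z$ *weakly* if the normalized representatives converge uniformly. Closed balls about $o$ are weakly compact. Moreover:

**2.1b.** If $z_n\to z$ weakly and $v_n\to v$ in $QS$, then $z_nv_n\to zv$ weakly.

**2.1c.** If $z_n\to z$ weakly and $d(z_n,z_n')\to0$, then $z_n'\to z$ weakly.

The first holds because composition and $p$ are continuous. For the second, apply 2.1a to $f_n'f_n^{-1}$, where $f_n$ and $f_n'$ are the normalized representatives.

Call a set $\Omega\subset\mathcal U$ *rough* if it is bounded, weakly closed and $G$-invariant, and does not contain $o$. A rough set is weakly compact. Fix a left-invariant Riemannian distance $\varrho$ on $G$.

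**Lemma 2.2.** *If $\Omega$ is rough, there is $r>0$ such that no $a\in G$ with $0<\varrho(a,1)\le r$ fixes a point of $\Omega$.*

**Proof.** Otherwise $z_na_n=z_n$ with $z_n\in\Omega$ and $a_n=\exp(t_nV_n)$, where $|V_n|=1$ and $0<t_n\to0$. We may assume that $V_n\to V$ and that $z_n\to z=[h]\in\Omega$ weakly. For each $t$, suitable powers of $a_n$ converge to $\exp(tV)$, so $z\exp(tV)=z$. Thus $h\exp(tV)h^{-1}$ is a one-parameter subgroup $\exp(tW)$ of $G$.

Choose $\xi\in S^1$ at which the vector field $V$ does not vanish. Then
$$h(\exp(tV)\xi)=\exp(tW)h(\xi).$$
Since $h$ is injective, $W$ does not vanish at $h(\xi)$. Hence $h$ is differentiable at $\xi$ with nonzero derivative.

After composing on both sides with elements of $G$, we may assume that $\xi=0$ and that $h$ fixes $0$ and $\infty$. The normalized maps $t\mapsto h(st)/h(s)$, for $s>0$, represent points of $\Omega$. They tend to the identity as $s\to0$. So $o\in\Omega$, a contradiction. $\square$

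**Lemma 2.3.** *Let $\Omega$ be rough and let $r$ be as above. There is $\varepsilon_0>0$ with the following property. If $[h]\in\Omega$ and $u\in QS$ satisfy*
$$\|u\|\le\varepsilon_0,\qquad \|huh^{-1}\|\le\varepsilon_0,\qquad \varrho(p(u),1)<r,\tag{2.4}$$
*then $u$ is the identity.*

**Proof.** For $b\in G$ put
$$\delta_u(b)=\varrho\big(p(b^{-1}ub),1\big).$$
This continuous function measures how far $u$ moves the triple $b\tau$.

We claim that, for small $\varepsilon_0$, the first two inequalities in (2.4) prevent $\delta_u$ from taking the value $r$. Suppose not. Then there are $[h_n]\in\Omega$, $u_n\in QS$ and $b_n\in G$ with
$$\|u_n\|\to0,\qquad \|h_nu_nh_n^{-1}\|\to0,\qquad \delta_{u_n}(b_n)=r.$$
Put $v_n=b_n^{-1}u_nb_n$ and $z_n=[h_nb_n]\in\Omega$. By 2.1a we may assume that $v_n\to a\in G$ with $\varrho(a,1)=r$, and that $z_n\to z\in\Omega$ weakly. Now
$$d(z_nv_n,z_n)=\|h_nu_nh_n^{-1}\|\to0.$$
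So 2.1b and 2.1c give $za=z$, contrary to Lemma 2.2. This proves the claim.

Assume now all of (2.4). Since $G$ is connected, $\delta_u<r$ everywhere. Thus
$$u(b\tau)=b\,c_b\,\tau\qquad(b\in G),$$
where the elements $c_b$ lie in a compact subset of $G$.

Given $\xi\in S^1$, take a hyperbolic $a\in G$ with attracting point $\xi$ and with repelling point $\xi^-$ outside $\tau$. Along a subsequence, $c_{a^n}\to c$. Choose a point $\zeta$ of $\tau$ with $c\zeta\ne\xi^-$. Then $a^n\zeta\to\xi$, and
$$u(a^n\zeta)=a^nc_{a^n}\zeta\to\xi.$$
Hence $u(\xi)=\xi$. $\square$

## 3. Pairs of points in the Teichmüller space of the solenoid

Realize $\Gamma$ as a cocompact lattice in $G$. For a Fuchsian group $\Lambda$, the fixed set of $\Lambda$ in $\mathcal U$ is its Teichmüller space $\mathcal T(\Lambda)$ [DE]. We have
$$\mathcal T_\infty=\bigcup_{[\Gamma:\Gamma']<\infty}\mathcal T(\Gamma'),$$
and $\mathcal T$ is the $d$-closure of this union [NS]. Taking boundary values identifies $CM_\infty$ with the commensurator of $\Gamma$ in $QS$.

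On each stratum, $d$ is at most the usual Teichmüller metric. By [DE] the two metrics are uniformly equivalent at small distances, independently of the stratum. Our statements therefore hold for either one.

For $x\in\mathcal T$ and $\varepsilon>0$, some finite index subgroup of $\Gamma$ moves $x$ by at most $\varepsilon$. Hence the action of $\Gamma$ extends continuously to its profinite completion. Give the isometry group of $\mathcal T$ the topology of pointwise convergence, which is metrizable because $\mathcal T$ is separable. The closure $K$ of $\Gamma$ in this group is then compact.

For $x,y\in\mathcal U$ with normalized representatives $f,g$, put
$$w(x,y)=[gf^{-1}],\qquad \Omega(x,y)=\text{the weak closure of }w(x,y)G.$$
We call $\Omega(x,y)$ the *hull* of the pair. It lies in the closed ball of radius $d(x,y)$ about $o$. By 2.1c, the map $w$ is continuous from the metric topology to the weak topology. Moreover
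$$w(x',y')\in w(x,y)G\iff (x',y')=(x\phi,y\phi)\text{ for some }\phi\in QS.\tag{3.1}$$
The implication from right to left is immediate. Conversely, if $w(x',y')=w(x,y)c$ and $f'$ is the normalized representative of $x'$, take $\phi=f^{-1}cf'$.

**Lemma 3.2.** *For $x,y\in\mathcal T$,*
$$\Omega(x,y)=\bigcup_{\kappa\in K}w(x\kappa,y\kappa)\,G.$$
*Every $G$-orbit in this set is weakly dense in it. If $x\neq y$, the set is rough.*

**Proof.** By (3.1), the hull contains $w(x\gamma,y\gamma)$ for all $\gamma\in\Gamma$. By continuity it contains the right-hand side.

Conversely, suppose that $w(x,y)b_n\to z$ weakly, with $b_n\in G$. The group $\Gamma$ acts cocompactly on positively ordered triples. So we can choose $\gamma_n\in\Gamma$ such that the triples $\gamma_n^{-1}f^{-1}b_n\tau$ stay in a compact set. We may assume that $\gamma_n\to\kappa$ in $K$.

Write $f\gamma_n=a_nf_n$ with $a_n\in G$ and $f_n$ normalized. Then $f_n$ converges to the normalized representative of $x\kappa$. Put $c_n=a_n^{-1}b_n$. The triples
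$$c_n\tau=f_n\gamma_n^{-1}f^{-1}b_n\tau$$
stay in a compact set, so we may assume that $c_n\to c\in G$. Therefore
$$w(x,y)b_n=w(x\gamma_n,y\gamma_n)c_n\longrightarrow w(x\kappa,y\kappa)c,$$
and $z=w(x\kappa,y\kappa)c$. This proves the formula.

The weak closure of $zG$ is $\Omega(x\kappa,y\kappa)$, which equals $\Omega(x,y)$ by the formula. Finally, if $x\ne y$ then $x\kappa\neq y\kappa$, so $z\ne o$. $\square$

**Proof of Theorem B.** Let $x=[f]$ and $y=[g]$, and put
$$S_\varepsilon=\{\phi\in QS:\ d(x\phi,x)\le\varepsilon,\ d(y\phi,y)\le\varepsilon\}.$$
These sets are symmetric, and $S_\varepsilon S_{\varepsilon'}\subset S_{\varepsilon+\varepsilon'}$. With $h=gf^{-1}$ and $u=f\phi f^{-1}$, the two defining inequalities read $\|u\|\le\varepsilon$ and $\|huh^{-1}\|\le\varepsilon$. By Lemmas 3.2 and 2.3, there is $\varepsilon_0>0$ such that the identity is isolated in $S_{\varepsilon_0}$.

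Put $\varepsilon=\varepsilon_0/12$. Choose a finite index subgroup $\Gamma'\subset\Gamma$ contained in $S_\varepsilon$. Choose a compact set $C$ of positive triples that meets every $\Gamma'$-orbit, and let
$$F=\{\phi\in S_{\varepsilon_0/2}:\ \phi\tau\in C\}.$$
Its elements satisfy $\|\phi\|\le\varepsilon_0+2\|f\|$, so $F$ is relatively compact by 2.1a.

If $F$ were infinite, it would contain a convergent sequence of distinct elements $\phi_n$. The maps $\phi_n^{-1}\phi_{n+1}$ would then be nontrivial elements of $S_{\varepsilon_0}$ tending to the identity. Hence $F$ is finite. Every element of $S_{3\varepsilon}$ can be brought into $F$ by multiplying on the left by an element of $\Gamma'$. Thus
$$S_{3\varepsilon}\subset\Gamma' F.\tag{3.3}$$

Let $\phi\in S_\varepsilon$. The group $\phi\Gamma'\phi^{-1}$ lies in $S_{3\varepsilon}$, so it is covered by finitely many cosets of $\Gamma$. Hence $\phi\Gamma\phi^{-1}\cap\Gamma$ has finite index in $\phi\Gamma\phi^{-1}$. The same argument for $\phi^{-1}$ shows that it has finite index in $\Gamma$. So $\phi\in CM_\infty$. $\square$

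**Corollary 3.4.** *If $\phi\in QS$ carries two distinct points of $\mathcal T$ into $\mathcal T$, then $\phi\in CM_\infty$. Thus two different translates of $\mathcal T$ in $\mathcal U$ have at most one point in common.*

**Proof.** Let the points be $x$ and $y$, and take $\varepsilon$ as above. Some finite index subgroup $\Gamma''\subset\Gamma$ moves $x\phi$ and $y\phi$ by at most $\varepsilon$. Then $\phi\Gamma''\phi^{-1}\subset S_\varepsilon$. By (3.3), the group $\phi\Gamma\phi^{-1}\cap\Gamma$ has finite index in $\phi\Gamma\phi^{-1}$. Exchanging the roles of the two pairs shows that it has finite index in $\Gamma$. $\square$

**Corollary 3.5.** *Let $X\ne Y$ be points of the Teichmüller space of a closed surface of genus at least two. There is $\varepsilon>0$ such that, on every finite cover, a mapping class that moves the lifts of $X$ and $Y$ by at most $\varepsilon$ fixes both.*

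**Proof.** Use the given surface as the reference surface, so that $\Gamma$ fixes both points. The displacement of each point is then constant on every coset $\Gamma\phi$. By (3.3) it takes finitely many values on $S_\varepsilon$. Decrease $\varepsilon$ below all the nonzero values. $\square$

## 4. Orbit closures and the quotient

Properness is meant in the usual sequential sense: if $\xi_n\to\xi$ and $\xi_n\phi_n\to\xi'$, then $(\phi_n)$ has a convergent subsequence. We give $\mathcal T^k$ the maximum metric.

**Proof of Theorem A.** Fix $x\ne y$ in $\mathcal T$, and take $\varepsilon$ from Theorem B. Let $U\subset\widehat{CM}$ be the open set of elements that move both points by less than $\varepsilon$. By Theorem B there is a finite set $F_0\subset CM_\infty$ with $U\cap CM_\infty\subset\Gamma F_0$. Since $CM_\infty$ is dense in $\widehat{CM}$,
$$U\subset KF_0.\tag{4.1}$$
Thus finitely many closed cosets of $K$ cover a nonempty open set, and so $K$ is open. Density then gives $\widehat{CM}=K\cdot CM_\infty$.

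Let $\xi\in\mathcal T^k$ be non-diagonal, and take for $x,y$ two distinct coordinates of $\xi$. Suppose that $\xi_n\to\xi$ and $\xi_n\phi_n\to\xi'$. The action is isometric, so $\xi\phi_n\to\xi'$. Hence there is $m$ such that $\phi_n\phi_m^{-1}\in U$ for all $n\ge m$. By (4.1), these $\phi_n$ lie in the compact set $KF_0\phi_m$. This proves properness. It also shows that $\xi\,\widehat{CM}$ is closed in $\mathcal T^k$, and is therefore the closure of $\xi\,CM_\infty$.

If $\xi\in\mathcal T_\infty^k$, then $\xi K=\xi\Gamma$ is finite. Hence $\xi\,\widehat{CM}=\xi\,CM_\infty$. By (4.1), only finitely many points of this orbit lie within $\varepsilon$ of $\xi$, so the orbit is discrete.

It remains to treat the diagonal. The theorem of [KM] states that, for every $\eta>0$, any two closed hyperbolic surfaces have finite covers related by a $(1+\eta)$-quasiconformal map. Let $[f],[f']\in\mathcal T_\infty$. Apply the theorem to the corresponding surfaces, and let $u$ be the boundary map of a lift. Then $\phi=f^{-1}u^{-1}f'$ lies in $CM_\infty$, and
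$$d([f]\phi,[f'])=\|u\|\le\tfrac12\log(1+\eta).$$
So one orbit is dense in $\mathcal T$. Since the action is isometric, every orbit is dense. $\square$

**Remark 4.2.** The distance between orbits therefore defines a metric on the quotient of the non-diagonal configurations by $\widehat{CM}$. Invariant continuous functions descend to this quotient and separate its points, whereas on $\mathcal T$ itself they are constant. There is also no Ehrenpreis theorem for families. Suppose that $P,P'$ are maps from a set to $\mathcal T$, that $P$ is not constant, and that $P\phi_n\to P'$ pointwise with $\phi_n\in CM_\infty$. Properness gives $P'=P\phi$ for some $\phi\in\widehat{CM}$.

We now describe the orbits of pairs.

**Theorem 4.3.** *Let $x\ne y$ and $x'\neq y'$ be points of $\mathcal T$. Let $h$ and $h'$ represent $w(x,y)$ and $w(x',y')$. The following are equivalent.*

*(i) The two pairs lie in the same $\widehat{CM}$-orbit.*

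*(ii) Their hulls are equal.*

*(iii) Their hulls meet.*

*These conditions hold whenever $h'=\alpha h\beta$ near some point of the circle, where $\alpha$ and $\beta$ are germs of orientation preserving $C^1$ diffeomorphisms.*

**Proof.** The hull is unchanged by $CM_\infty$, by (3.1), and it is unchanged by $K$, by Lemma 3.2. So (i) implies (ii). Conditions (ii) and (iii) are equivalent because every $G$-orbit in a hull is dense in it.

Assume (ii). By Lemma 3.2, $w(x',y')\in w(x\kappa,y\kappa)G$ for some $\kappa\in K$. By (3.1), there is $\phi\in QS$ with $(x',y')=(x\kappa\phi,y\kappa\phi)$. Corollary 3.4 gives $\phi\in CM_\infty$, which proves (i).

For the last assertion, compose with Möbius maps so that $h$ and $h'$ fix $0$ and $\infty$, the germs $\alpha$ and $\beta$ fix $0$, and the relation holds near $0$. By 2.1a there is a sequence $s_n\to0^+$ such that the maps $t\mapsto h(s_nt)/h(s_n)$ converge to some $q\in QS$. Then $[q]\in\Omega(x,y)$, and
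$$\frac{h'(s_nt)}{h(s_n)}\longrightarrow\alpha'(0)\,q\big(\beta'(0)t\big).$$
So a point of $[q]G$ lies in $\Omega(x',y')$, and the hulls meet. $\square$

## 5. A genus-independent Hurwitz bound

Let $X,Y$ be points of the Teichmüller space $\mathcal T_g$, with $g\ge 2$. Write $X=\mathbb H/\Lambda$ and $Y=[h]\in\mathcal T(\Lambda)$. We say that the pair is *of type $\Omega$* if $[h]\in\Omega$. For a $G$-invariant set $\Omega$, this does not depend on the choices and is inherited by all finite covers.

When $\Omega$ is rough, the condition says that the comparison map stays uniformly away from Möbius maps at every place and scale. By Lemma 3.2, each pair of distinct points is of some rough type.

**Theorem 5.1.** *Let $\Omega$ be rough and let $\eta>0$. There is $\varepsilon>0$ with the following property. For every $g\ge2$ and every pair $X,Y\in\mathcal T_g$ of type $\Omega$, at most*
$$(12+\eta)(g-1)$$
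*mapping classes move both $X$ and $Y$ by at most $\varepsilon$. The constant $12$ cannot be lowered.*

**Proof.** Normalize Haar measure on $G$ so that the covolume of a lattice is the area of its quotient orbifold.

Let $z\in\Omega$. Its stabilizer $\Sigma_z\subset G$ is discrete by Lemma 2.2. It is not a triangle group, because $z\ne o$ and the Teichmüller space of a triangle group is a point. By the Gauss–Bonnet formula, the least covolume among the remaining Fuchsian groups is that of the signature $(0;2,2,2,3)$. Thus
$$\operatorname{vol}(\Sigma_z\backslash G)\ge\pi/3.\tag{5.2}$$

Given the pair, let $A\subset QS$ consist of the boundary maps of all lifts of the mapping classes in question. The number of these classes is $m=|\Lambda\backslash A|$. Each $u\in A$ satisfies
$$\|u\|\le\varepsilon,\qquad \|huh^{-1}\|\le\varepsilon.$$
Assume that $2\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ as in Lemma 2.3. If $u,v\in A$ and $p(u)=p(v)$, then $u^{-1}v$ is normalized, so $u=v$ by that lemma. Hence $P=p(A)$ is a $\Lambda$-invariant subset of $G$ with exactly $m$ orbits. For $a\in P$ let
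$$V(a)=\{b\in G:\ \varrho(b,a)<\varrho(b,a')\ \text{ for all }a'\in P\setminus\{a\}\}.$$
These sets are disjoint and are permuted by $\Lambda$. Therefore
$$m\cdot\inf_{a\in P}\operatorname{vol}V(a)\le4\pi(g-1).\tag{5.3}$$

It suffices to prove the following. Take any sequence of pairs of type $\Omega$, with comparison maps $h_n$, numbers $\varepsilon_n\to0$, and corresponding sets $A_n$ and $P_n$. Then for any $a_n=p(u_n)\in P_n$,
$$\liminf_n\operatorname{vol}V(a_n)\ge\pi/3.\tag{5.4}$$
Passing to a subsequence, we may assume that $[h_n]\to z\in\Omega$ weakly.

Suppose that, along a further subsequence, $v_n\in A_n\setminus\{u_n\}$ and $a_n^{-1}p(v_n)\to c\in G$. By 2.1a, the normalized maps $a_n^{-1}u_n$ and $p(v_n)^{-1}v_n$ tend to the identity. Hence $u_n^{-1}v_n\to c$. Since
$$d\big([h_n]u_n^{-1}v_n,[h_n]\big)\le2\varepsilon_n,$$
2.1b and 2.1c give $c\in\Sigma_z$. Lemma 2.3 gives $c\ne1$. Thus every limit point of the sets $a_n^{-1}P_n\setminus\{1\}$ lies in $\Sigma_z\setminus\{1\}$.

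Balls in $G$ are relatively compact. It follows that each point of the Dirichlet domain
$$D=\{b\in G:\ \varrho(b,1)<\varrho(b,c)\ \text{ for all }c\in\Sigma_z\setminus\{1\}\}$$
lies in $a_n^{-1}V(a_n)$ for all large $n$. The set equidistant from two distinct points of a complete Riemannian manifold has measure zero. So $\operatorname{vol}D=\operatorname{vol}(\Sigma_z\backslash G)$. Fatou's lemma and (5.2) now give (5.4), and (5.3) gives the bound.

For sharpness, take a lattice $\Sigma$ of signature $(0;2,2,2,3)$ and a point $z\ne o$ of $\mathcal T(\Sigma)$. Since $\Sigma$ is cocompact, $\Omega=zG$ is rough. Let $\Lambda$ be a torsion-free normal subgroup of finite index in $\Sigma$, with quotient surface of genus $g$. The group $\Sigma/\Lambda$ has order $12(g-1)$ and fixes both $o$ and $z$ in $\mathcal T(\Lambda)$. $\square$

**Remark 5.5.** The condition $o\notin\Omega$ cannot simply be dropped. If $X=Y$ has a very short closed geodesic, then arbitrarily many powers of the Dehn twist about it move $X$ by at most $\varepsilon$. Our argument gives no information on a single surface of large injectivity radius, which is the case relevant to the homogeneity problem.
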